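# Universal bounds on the electron-hole separation of polaritons in the very strong coupling regime

Claude

*Autonomous unpublished manuscript*

A cavity mode that mixes different exciton states changes the size of the electron-hole pair inside a polariton. This signature of very strong coupling has been inferred from magneto-optical data and calculated for particular electron-hole potentials. Here, we prove that it has a fixed sign and a minimum magnitude. For a class of potentials that includes quantum wells of any profile and screened monolayers, and at any coupling strength, detuning and perpendicular magnetic field, the mean square separation shrinks in the lower polariton and grows in the first upper polariton by at least the factor $1+\mu\rho_X^2|E-E_X|/\hbar^2$. In this expression $\mu$ is the reduced mass, $\rho_X^2$ the mean square radius of the bare exciton, and $E-E_X$ the polariton energy relative to the exciton. The constant is optimal. We also prove that the summed diamagnetic shift of the lowest polariton branches always exceeds the coupled oscillator value, by an amount that increases with detuning. This gives a test without adjustable parameters, which published data for a GaAs microcavity pass.

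A quantum well exciton and a cavity photon form a lower (LP) and an upper polariton (UP) once their coupling $g$ overcomes the losses. As long as $g$ is small compared to the exciton binding energy $E_B$, both branches contain nearly the same exciton. When $\gamma=g/E_B$ is of order one, excited and ionized pair states are admixed. Khurgin predicted from a variational ansatz that the pair then contracts in the LP and expands in the UP [1]. Following a proposal to use the diamagnetic shift as a probe [2], Brodbeck *et al.* found evidence of an enlarged UP, and indications of a contracted LP, in a GaAs microcavity with $\gamma\approx0.64$ [3].

Theory has gone beyond the variational ansatz for specific potentials. For the two-dimensional exciton at zero field, Citrin and Khurgin obtained both size changes for $g>E_B$ [4], and Levinsen, Li and Parish solved the renormalized Coulomb problem exactly [5]. Numerically exact solutions in a magnetic field followed for the Coulomb potential [6], the Rytova-Keldysh potential [7], and wide wells with heavy and light holes [8]. These calculations reproduce the measured shifts where coupled oscillator models underestimate them. Each relies on a chosen potential, and to our knowledge no general bound on the effect is known.

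In this letter, we derive such bounds for the single-valence-band model of Refs. [5-7]. The size bounds contain only bare exciton properties and the polariton energy. We then prove an inequality for the diamagnetic shifts that holds for any number of Rydberg branches. The work is analytical, and all experimental values are taken from Ref. [3].

We measure energies from the band gap, set $\hbar^2/2\mu=1$, and use the squared in-plane separation $s=r^2$ as coordinate, with norm $\int u^2ds$. Primes denote $\partial_s$. The optically active pair states are governed by [6,7]

$$H=-4\,\partial_s s\,\partial_s+W(s),\qquad W=V(s)+bs,\qquad b=\frac{e^2B^2}{8\mu}, \tag{1}$$

where $V$ is continuous and $|V|\le \text{const}/\sqrt s$. The exciton levels are $E_X=E_1<E_2<\dots$, and $\phi>0$ is the normalized ground state.

We use standard facts of Sturm-Liouville theory. For each $E$ below the continuum, $Hu=Eu$ has one normalized solution on $s>0$ that is positive at large $s$. It depends smoothly on $E$. Both $u$ and $\partial_Eu$ decay exponentially in $r$ and are at most logarithmic at $s=0$. The solution has no node for $E\le E_1$ and one node for $E_1<E\le E_2$. We write $\rho^2(E)=\int s\,u^2ds$ and $\rho_X^2=\rho^2(E_1)$.

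A photon creates a pair at $s=0$ with amplitude $G$, so that $g=G\phi(0)$. For several identical wells, $G^2$ is the sum of the squared couplings. The matter part of a polariton is therefore proportional to the Green function $\mathcal G$, which is the multiple of $u$ with $\mathcal G=-\frac14\ln s+F(E,b)+O(\sqrt s\ln s)$. The divergent term depends on neither $E$ nor $b$ and is absorbed in the cavity energy $E_C$ [5,6]. The polariton energies then solve

$$E_C=E+G^2F(E,b). \tag{2}$$

Two decaying solutions $u,\tilde u$ belonging to $(W,E)$ and $(\tilde W,\tilde E)$ obey the Wronskian identity

$$4s(\tilde uu'-u\tilde u')=\int_s^\infty\big[(E-W)-(\tilde E-\tilde W)\big]u\tilde u\,dt . \tag{3}$$

Its limit $s\to0$ gives $\partial_EF=\int\mathcal G^2ds$ and $\partial_bF=-\int s\,\mathcal G^2ds$. The right side of Eq. (2) thus increases between its poles $E_k$, and the roots interlace as $P_0<E_1<P_1<E_2<\dots$. We call $P_0$ the LP and $P_1$ the UP. On each branch, implicit differentiation yields

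$$\frac{\partial P}{\partial b}=X^2\rho^2(P),\qquad X^2=\frac{G^2\partial_EF}{1+G^2\partial_EF}=1-\frac{\partial P}{\partial E_C}, \tag{4}$$

where $X^2$ is the matter fraction. Two measured slopes therefore determine $\rho^2$, which depends on coupling and detuning only through the polariton energy.

For the size bounds we consider potentials of the form

$$V(s)=-\int_0^\infty\frac{d\sigma(z)}{\sqrt{s+z^2}} \tag{5}$$

with an arbitrary finite measure $\sigma\ge0$. For a well with fixed subband envelopes, $\sigma$ is proportional to the distribution of $|z_e-z_h|$. The ideal Coulomb potential has $\sigma$ concentrated at $z=0$, and the Rytova-Keldysh potential has $d\sigma\propto e^{-z/r_0}dz$. We allow $\sigma=0$ if $B\neq0$.

Our main result is that for every such potential and all $G$, $E_C$ and $B$,

$$\boxed{\;\rho_{LP}^2\le\frac{\rho_X^2}{1+x},\qquad \rho_{UP}^2\ge\rho_X^2\,(1+x),\qquad x=\frac{\mu\rho_X^2\,|E-E_X|}{\hbar^2}.\;} \tag{6}$$

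Here $E$ is the energy of the branch in question, and all quantities refer to the same field. Neither inequality remains true for the whole class if $x$ is multiplied by a constant larger than one. At $B=0$ we have in addition

$$\rho_{LP}^2\le\theta\rho_X^2,\qquad \rho_{UP}^2\ge\theta\rho_X^2,\qquad \theta=\frac{E_B}{E_B-(E-E_X)} . \tag{7}$$

We make no claim that Eq. (7) is optimal.

The proofs use Eq. (5) only through the function

$$h(s)=(sW)'=2bs-\frac12\int\left[\frac1{(s+z^2)^{1/2}}+\frac{z^2}{(s+z^2)^{3/2}}\right]d\sigma . \tag{8}$$

It is strictly increasing and concave, and so is $W(s)=\int_0^1h(ts)\,dt$. At $b=0$, $sV$ decreases because $h<0$. The function $sh$ then decreases too, because $-2sh=\int[(s+z^2)^{1/2}-z^4(s+z^2)^{-3/2}]\,d\sigma$.

The mean of $h$ is fixed by a virial theorem. By Eq. (1), the quantity $\Pi=(2su')^2+s(E-W)u^2$ satisfies $\Pi'=(E-h)u^2$. Integration gives

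$$\int h\,u^2ds=E+c,\qquad c=\Pi(0)=\frac1{4\,\partial_EF}\ge0 . \tag{9}$$

The term $c$ is the analogue of the contact in atomic gases [9]. It vanishes quadratically at each $E_k$.

We first treat the LP, so let $E\le E_1$ and $u>0$. The key property is that $\ln u$ is convex in $s$. To show this, we adapt a comparison argument from the theory of level ordering [10] to solutions that are singular at the origin.

Positivity of $u$ requires $\lim_{s\to0}su'\le0$. The derivative $(4su')'=(W-E)u$ can change sign only from negative to positive, and $su'\to0$ at infinity. Hence $u'\le0$ everywhere. Now fix $s_0$, and put $k=-u'(s_0)/u(s_0)\ge0$ and $\Omega=4s\,e^{-ks}(u'+ku)$. Then

$$\Omega'=D\,u\,e^{-ks},\qquad D=W-E-4k^2s+4k .$$

Since $\Omega(0)\le0$ and $\Omega(s_0)=\Omega(\infty)=0$, the function $D$ is nonnegative somewhere on each side of $s_0$. It is concave, so $D(s_0)\ge0$. But $D(s_0)=4s_0(\ln u)''(s_0)$, which proves the convexity.

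Next, define

$$p=u^2,\qquad y=\partial_E\ln u,\qquad T(s)=\int_s^\infty p\,dt,\qquad K(s)=\int_s^\infty(t-\rho^2)\,p\,dt .$$

Equation (3) gives $4sp\,y'=T$, and normalization gives $\int yp\,ds=0$. Because $\ln p$ is convex, $p(s+t)/p(t)$ is nondecreasing in $t$. The probability density $p(s+t)/T(s)$ in the variable $t$ therefore has a mean of at least $\rho^2$. This is the statement $K\ge sT$. Integrating by parts and then using the Cauchy-Schwarz inequality, we find

$$\frac{d\rho^2}{dE}=2\int(s-\rho^2)\,yp\,ds=\int\frac{KT}{2sp}\,ds\ \ge\ \frac12\int\frac{T^2}{p}\,ds\ \ge\ \frac12\Big(\int T\,ds\Big)^2=\frac{\rho^4}{2}. \tag{10}$$

The boundary term at the origin vanishes because $K=O(s\ln^2s)$ and $y=O(\ln s)$. Integration from $E$ to $E_1$ gives $\rho^{-2}\ge\rho_X^{-2}+(E_1-E)/2$. This is the LP bound in Eq. (6).

The UP has a node and needs a different argument. We count sign changes and combine them with the virial theorem, a method known from quarkonium physics [11]. From here on, $p=\phi^2$, $T$ and $y$ refer to $E=E_1$. The slope $d\rho^2/dE$ at that energy is denoted by $\chi$.

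We need two auxiliary facts. The first is that if $Y$ is continuous and the set where $Y<0$ is an interval $(s_-,s_+)$, then

$$\int Yp\,ds=0\quad\text{and}\quad\int hYp\,ds\ge0\quad\Longrightarrow\quad\int sYp\,ds\ge0 . \tag{11}$$

If the interval is empty, then $Y=0$. It cannot be the whole half-line, since $\int Yp\,ds=0$. It cannot be $(s_-,\infty)$ either, since then $\int[h-h(s_-)]Yp\,ds<0$. If it is $(0,s_+)$, the claim follows from $(s-s_+)Y\ge0$.

In the remaining case, choose $\alpha$ and $\beta$ such that $s-\alpha-\beta h(s)$ vanishes at both $s_\pm$. Then $\beta>0$ because $h$ increases, so this function is convex. It is nonpositive inside the interval and nonnegative outside, and its product with $Y$ is nonnegative. Hence $\int sYp\,ds\ge\beta\int hYp\,ds\ge0$.

The second fact concerns a decaying solution $\tilde u$ that has one node and is positive at large $s$. Suppose that Eq. (3), written for the ratio $v=\tilde u/\phi$, takes the form

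$$4sp\,v'=\int_s^\infty q\,v\,p\,dt \tag{12}$$

with $q>0$. Then $v'>0$ everywhere. Indeed, the right side is positive from the node outward and increasing before the node. Its value at $s=0$ is $\phi(0)\lim4s\tilde u'$, which is nonnegative because $\tilde u<0$ near the origin.

Now let $E_1<E\le E_2$, $\varepsilon=E-E_1$ and $v=u/\phi$. Equation (12) holds with $q=\varepsilon$. Thus $v$ increases, and its tail average $\bar v=T^{-1}\int_s^\infty vp\,dt$ is positive and increasing. We compare the true density with its linear response approximation by setting

$$Y=v^2-1-2(\varepsilon+c)\,y,\qquad Y'=2y'\,\big[\varepsilon v\bar v-(\varepsilon+c)\big].$$

The bracket is negative before the node and increasing after it, while $y'>0$. So $Y'$ changes sign at most once, from negative to positive, and the set where $Y<0$ is an interval.

Normalization gives $\int Yp\,ds=0$. Differentiating Eq. (9) at $E_1$ gives $2\int hyp\,ds=1$, so that $\int hYp\,ds=(E+c)-E_1-(\varepsilon+c)=0$. Equation (11) therefore applies, and it states that

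$$\rho^2(E)\ge\rho_X^2+\chi\,(\varepsilon+c). \tag{13}$$

Since $c\ge0$, and $\chi\ge\rho_X^4/2$ by Eq. (10), this proves the UP bound in Eq. (6).

To see that the constant is optimal, take $V=0$, which after rescaling is the high-field limit of every potential in the class. Then $h=2bs$, $E_1=2\sqrt b$ and $\rho_X^2=b^{-1/2}$. Equation (9) becomes $\rho^2=\rho_X^2+\frac12\rho_X^4(\varepsilon+c)$. Both bounds are attained to first order in $\varepsilon$, and the UP bound is attained again as $E\to E_2$.

For Eq. (7), set $b=0$, so that $\theta=E_1/E$. The normalized function $\tilde u(s)=\sqrt\theta\,u(\theta s)$ has energy $E_1$ in the potential $\theta V(\theta s)$, and its mean square radius is $\rho^2/\theta$. The ratio $v=\tilde u/\phi$ obeys Eq. (12) with $q(s)=V(s)-\theta V(\theta s)$. This has the sign of $\theta-1$ because $sV$ decreases.

For the LP, $\theta<1$, so $v$ is positive and decreasing, which gives $\rho^2/\theta\le\rho_X^2$. For the UP, $\theta>1$, so $v$ increases and $Y=v^2-1$ is negative on an interval. Since $sh$ decreases,

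$$\int h(s)\,\tilde u^2ds\ \ge\ \theta\int h(\theta s)\,\tilde u^2ds=\theta(E+c)\ \ge\ E_1=\int hp\,ds .$$

Equation (11) gives $\rho^2/\theta\ge\rho_X^2$, which completes the proof of Eq. (7).

The slope $\chi$ can be measured without a cavity. Near $E_1$, $F$ equals $\phi(0)^2/(E_1-E)$ plus regular terms. Inserting this into $\rho^2=-\partial_bF/\partial_EF$ shows that $\chi=\partial_b\ln\phi(0)^2$. With units restored, Eq. (10) becomes

$$\frac{d\ln g^2}{d(B^2)}=\frac{e^2}{8\mu}\,\frac{d\rho^2}{dE}\bigg|_{E_X}\ \ge\ \frac{e^2\rho_X^4}{8\hbar^2}. \tag{14}$$

To first order in $E-E_X$, the change of radius by light and the growth of the oscillator strength with field are thus set by one coefficient. A fit that varies the two independently counts the same effect twice.

This calls for a signature that no field dependence of $g$ can imitate. Let $\delta$ denote the change of an energy when $|B|$ is raised by any finite amount at fixed $E_C$. Consider a model of one photon and $n$ excitons with the correct energies $E_k(B)$ and arbitrary couplings $g_k(B)$. The trace of its matrix forces

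$$\Lambda_n=\sum_{j=0}^{n}\delta P_j-\sum_{k=1}^{n}\delta E_k$$

to vanish. In the full model, by contrast,

$$\boxed{\;0<\Lambda_n<\delta E_{n+1},\qquad \Lambda_n\ \text{is strictly increasing in }E_C,\;} \tag{15}$$

and the two limits are approached as $E_C\to\mp\infty$. This holds for every $n\ge0$ and every potential in Eq. (1) with at least $n+1$ bound levels. Equation (5) is not needed. The proof is given in the Supplementary Material below.

Numerical work found that individual polariton shifts interpolate nearly monotonically between those of adjacent excitons [7]. Equation (15) shows that the partial sums are exactly monotonic. For $n=1$, the LP and UP shifts together always exceed the bare exciton shift.

The table applies this test to the shifts at 5 T quoted in Ref. [3]. We take $\delta E_X=\kappa_XB^2$ with the measured exciton diamagnetic coefficient $\kappa_X$. Energies are in meV, and the errors are those of $\kappa_X$ only.

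| Sample | Detuning | $\delta E_{LP}$ | $\delta E_{UP}$ | $\delta E_X$ | $\Lambda_1$ |
|---|---|---|---|---|---|
| 1 well | −3.4 | 0.118 | 0.714 | 0.80 | $0.03\pm0.06$ |
| 28 wells | −10.8 | 0.098 | 1.55 | 0.92 | $0.73\pm0.07$ |
| 28 wells | +1.9 | 0.268 | 2.08 | 0.92 | $1.43\pm0.07$ |

The excess is unresolved for the single well. For 28 wells it is positive and grows with detuning, as Eq. (15) requires. No two-oscillator model can produce it, whatever $g(B)$ is assumed.

At zero detuning, the branches of the 28-well sample lie about 8.7 meV from the exciton, and $E_B=13.5$ meV [3]. Equation (7) then gives $\rho_{LP}^2\le0.61\rho_X^2$ and $\rho_{UP}^2\ge2.8\rho_X^2$ at zero field, with no input about the well profile or the mass.

For comparison, the known ideal Coulomb solution [4,5] has moments that can be evaluated in closed form (Supplementary Material). At $B=0$, on all bound branches,

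$$\frac{\rho^2}{\rho_X^2}=\frac{\theta\,(21+15\theta-5\eta)}{36},\qquad \eta=\frac1{1+\nu\,\psi_1(\frac12-\nu)},\qquad \nu=\frac{\sqrt\theta}2, \tag{16}$$

where $\psi_1$ is the trigamma function. At the two energies above, the ratios are 0.51 and 4.9. For small $\gamma$ at resonance they reduce to $1\mp\frac{17}{12}\gamma$, compared with $1\mp2\gamma$ from the variational ansatz used in Ref. [3].

To conclude, the contraction of the LP and the expansion of the UP hold for every potential of the form (5), at every coupling, detuning and field. Equation (6) gives their minimum size with an optimal constant, and Eq. (15) detects the underlying mixing of states from peak positions alone. The results assume one parabolic valence band, a single excitation and the rotating wave approximation, so the heavy- and light-hole hybrids of Ref. [8] are not covered. The LP bounds survive homogeneous broadening, as shown below. The UP bounds are proved for undamped pairs on the branch between the 1s and 2s levels, and their extension to higher branches remains open.

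# References

[1] J. B. Khurgin, Solid State Commun. **117**, 307 (2001).

[2] M.-J. Yang, N. Y. Kim, Y. Yamamoto, and N. Na, New J. Phys. **17**, 023064 (2015).

[3] S. Brodbeck *et al.*, Phys. Rev. Lett. **119**, 027401 (2017); arXiv:1704.04658.

[4] D. S. Citrin and J. B. Khurgin, Phys. Rev. B **68**, 205325 (2003).

[5] J. Levinsen, G. Li, and M. M. Parish, Phys. Rev. Research **1**, 033120 (2019).

[6] E. Laird, F. M. Marchetti, D. K. Efimkin, M. M. Parish, and J. Levinsen, Phys. Rev. B **106**, 125407 (2022).

[7] D. de la Fuente Pico, J. Levinsen, E. Laird, M. M. Parish, and F. M. Marchetti, Phys. Rev. B **111**, 035432 (2025).

[8] D. de la Fuente Pico *et al.*, arXiv:2606.04919 (2026).

[9] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[10] B. Baumgartner, H. Grosse, and A. Martin, Nucl. Phys. B **254**, 528 (1985); M. S. Ashbaugh and R. D. Benguria, Phys. Lett. A **131**, 273 (1988).

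[11] H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge University Press, 1997).

[12] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[13] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).

# Supplementary Material

To prove Eq. (15), we regard the photon as the end site of a chain whose other sites represent the radial coordinate. The sum of the lowest $N=n+1$ polariton energies is then the ground state energy of $N$ auxiliary free fermions.

We use the FKG inequality [12]. It states that if a weight $w\ge0$ on a finite distributive lattice satisfies $w(\xi\wedge\xi')\,w(\xi\vee\xi')\ge w(\xi)\,w(\xi')$, then any two nondecreasing functions have nonnegative covariance.

Let $J$ be a real symmetric tridiagonal matrix on sites $0,\dots,L$ with negative off-diagonal entries. Its spectrum is simple. Let $S(J)$ be the sum of its lowest $N$ eigenvalues. We claim that for diagonal matrices $f_1,f_2$ with nondecreasing entries,

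$$\partial_\alpha\partial_\beta\,S(J+\alpha f_1+\beta f_2)\le0 . \tag{S1}$$

It suffices to show this at $\alpha=\beta=0$. Label the fermion configurations by tuples $j_1<\dots<j_N$, let $\hat f=\sum_if(j_i)$, and let $\mathcal H$ be the $N$-fermion Hamiltonian. By second order perturbation theory, the left side of Eq. (S1) equals $-2\int_0^\infty\mathcal C(\tau)\,d\tau$, with the ground state correlation

$$\mathcal C(\tau)=\langle\hat f_1e^{-\tau(\mathcal H-S)}\hat f_2\rangle-\langle\hat f_1\rangle\langle\hat f_2\rangle .$$

For small $\epsilon>0$, the Cholesky factorization $1-\epsilon J=MM^T$ has a lower bidiagonal factor $M$ with nonnegative entries. Bidiagonality implies

$$M(j,k')\,M(j',k)=0\qquad\text{whenever } j<j'\text{ and }k<k' .$$

This has two consequences. First, each minor $\det M(j_i,k_l)$ on ordered tuples equals $\prod_iM(j_i,k_i)$. Second, $M(j,k)$ satisfies the lattice condition in the pair $(j,k)$, since the condition is an equality for comparable pairs and has a vanishing right side otherwise.

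The fermionic trace of $Q$ steps of $1-\epsilon J$ is therefore a sum over closed nonintersecting paths [13], with weight

$$w=\prod_{t=1}^{Q}\prod_{i=1}^{N}M(j_i^t,k_i^t)\,M(j_i^{t+1},k_i^t),\qquad j^{Q+1}=j^1 .$$

Strictly ordered tuples are closed under componentwise minimum and maximum, so the paths form a distributive lattice. Every factor of $w$ satisfies the lattice condition, and hence so does $w$. By FKG, $\hat f_1(j^1)$ and $\hat f_2(j^{1+l})$ have nonnegative covariance. The limit $Q\to\infty$ projects onto the ground state. The subsequent limit $\epsilon\to0$ with $l\epsilon=\tau$ gives $\mathcal C(\tau)\ge0$, which proves Eq. (S1).

Now discretize an interval $[a,R]$ with sites $s_i=a+(i-1)d$ and $\varphi_{L+1}=0$. With photon amplitude $C$ and norm $C^2+d\sum_i\varphi_i^2$, take the energy

$$\Big(E_C-\frac{G^2}4\ln a\Big)C^2+2GC\varphi_1+\sum_{i=1}^L\Big[\frac{4s_{i+1/2}}d(\varphi_{i+1}-\varphi_i)^2+d\,W(s_i)\varphi_i^2\Big].$$

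After a choice of sign for $C$, this defines a matrix $J$ of the required type. Its derivatives $\partial_bJ=\mathrm{diag}(0,s_1,\dots,s_L)$ and $-\partial_{E_C}J=\mathrm{diag}(-1,0,\dots,0)$ are both nondecreasing. Equation (S1) gives $\partial_b\partial_{E_C}S\ge0$, so $\delta S$ is nondecreasing in $E_C$.

The eigenvalues of $J$ solve Eq. (2) with $F$ replaced by $F_d+\frac14\ln a$, where $F_d$ is the matter Green function at the first site. Let $d\to0$ and then $R\to\infty$. By standard convergence results for Sturm-Liouville problems, the lowest matter levels tend to the Neumann levels on $[a,\infty)$, and between them

$$F_d\to-\frac{u(a)}{4a\,u'(a)}=-\frac14\ln a+F+O(\sqrt a\ln^2a).$$

The Neumann levels are the zeros in $E$ of $a\,u'(a)$, and they converge in order to the $E_k$ as $a\to0$. None escapes to $-\infty$, because $\int\varphi^2dr\le2\int|\varphi\,\partial_r\varphi|\,r\,dr$ controls the potential uniformly in $a$. The right side of Eq. (2) is strictly increasing between poles, so its lowest $n+1$ roots converge to $P_0,\dots,P_n$. Hence $\Lambda_n$ is nondecreasing in $E_C$.

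As $E_C\to+\infty$, each $P_j$ tends to $E_{j+1}$, so $\Lambda_n\to\delta E_{n+1}>0$. As $E_C\to-\infty$, $P_j\to E_j$ for $j\ge1$, while $P_0\to-\infty$. For $E<E_1$, $\mathcal G$ is the Laplace transform of a positive heat kernel that decreases with $b$, and it tends monotonically to zero as $E\to-\infty$. Equation (4) gives $0\le\partial_bP_0\le G^2\int s\,\mathcal G^2ds\to0$, so $\Lambda_n\to0$. Finally, $\Lambda_n$ is analytic in $E_C$ by Eq. (2). A nonconstant, nondecreasing analytic function is strictly increasing, which completes the proof of Eq. (15).

To derive Eq. (16), choose the length unit so that $V=-2/r$. Then $h=-1/r$, $E=-1/\nu^2$, $E_B=4$ and $\rho_X^2=3/8$. The Green function is $\mathcal G=\frac12\Gamma(\frac12-\nu)\,e^{-r/\nu}U(\frac12-\nu,1,2r/\nu)$, with $U$ the Tricomi function. Its expansion at $r=0$ gives $F=-\frac12[\psi(\frac12-\nu)-\ln\nu]+\text{const}$, with $\psi$ the digamma function. Hence $c=\eta/\nu^2$, and Eq. (9) gives $\langle r^{-1}\rangle=(1-\eta)/\nu^2$.

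For $k>0$, multiply $\Pi'=(E-h)u^2$ by $r^k$ and $Hu=Eu$ by $r^ku$, and integrate both by parts. Eliminating the integral of $u'^2$ gives the Kramers recursion

$$\frac{k+1}{\nu^2}\langle r^k\rangle=(2k+1)\langle r^{k-1}\rangle+\frac{k^3}4\langle r^{k-2}\rangle .$$

The logarithm at the origin produces no boundary term for $k>0$. The cases $k=1,2$ give $\langle r\rangle=\frac32\nu^2+\frac18(1-\eta)$ and $\rho^2=\frac13\nu^2(5\langle r\rangle+2)$, which is Eq. (16).

To include homogeneous broadening $\zeta$ for the LP, consider the coherent pair amplitude driven at a real energy $E<E_X$. Whatever the cavity losses, it is proportional to the decaying solution $u_\zeta=|u_\zeta|e^{i\vartheta}$ at energy $E+i\zeta$. This function has no zeros, since $4s\,\mathrm{Im}(u_\zeta^*u_\zeta')=\zeta\int_s^\infty|u_\zeta|^2dt$. Its modulus solves Eq. (1) at energy $E$ with the additional potential $4s\vartheta'^2\ge0$. By Eq. (3), $|u_\zeta|/u$ decreases with $s$. Broadening therefore reduces the mean square separation further, and the LP bounds in Eqs. (6) and (7) remain valid.
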